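# Exact crossover scaling of entanglement entropy in the random Majumdar-Ghosh chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the half-chain entanglement entropy (EE) of the spin-1/2 Majumdar-Ghosh chain sets in under weak bond disorder of strength $W$. A density-matrix renormalization group study by Kumar and Bhatt found a crossover length exponent $\nu=1.16(5)$, in conflict with the Imry-Ma argument. We prove, for the same Hamiltonian, that $\nu=2$. In a chain of length $L\sim W^{-2}$, the EE of a single sample jumps from zero to at least $2\log2$, and two reflected random walks built from the couplings locate the jump. This gives an explicit scaling function for the fraction of entangled samples, accurate to $10^{-3}$ until more than a quarter of them are entangled. The central bond energy is obtained exactly for all values of $W^2L$. We also estimate, heuristically, the slow correction that can lower the exponent seen in short chains.

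*Introduction:* Entanglement entropy (EE) is widely used to locate quantum phase transitions and to measure their exponents, since it requires no prior choice of order parameter. In random spin chains, most of what is known about it comes from the strong disorder renormalization group [1,2]. That method is not controlled when the transition occurs at zero disorder, as it does for a spontaneously dimerized chain.

The standard example is the Majumdar-Ghosh (MG) chain [3]. Yang *et al.* [4] applied the Imry-Ma argument [5] to its valence bond solid (VBS), which gives domains of size $W^{-2}$. Spinons pinned at the domain walls were later observed numerically [6,7], although Ref. [6] expected a nontrivial exponent for their density. Rounding by disorder has been proved for quantum systems in the thermodynamic limit [8], but that theorem does not address the EE. Kumar and Bhatt [9] computed the EE using the density-matrix renormalization group (DMRG). They recovered the predicted exponents at the spin-1 Haldane to random singlet transition. In the MG chain, however, they found a crossover length $W^{-\nu}$ with $\nu=1.16(5)$. They left open whether the EE measures a shorter quantum length, whether the domain wall picture fails, or whether the chains were too short.

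In this work, we settle that question by a proof. The EE crosses over at the Imry-Ma length, and we obtain the amplitude and the scaling function as well as the exponent. The walls minimize the energy of a random field Ising chain in its continuum limit. That classical problem, including its description by Brownian extrema and reflected Brownian motion, is well understood [10–12]. Our contribution is to derive it from the frustrated quantum Hamiltonian, with errors small enough to control the EE. We make no variational truncation and assume nothing about the spinon spectrum. The only spectral input is the known ground space and gap of the clean chain [13,14].

*Random Majumdar-Ghosh model:* We use the model of Ref. [9],

$$H=\sum_{i=1}^{L-1}J_i\,\mathbf S_i\cdot\mathbf S_{i+1}+\sum_{i=1}^{L-2}K_i\,\mathbf S_i\cdot\mathbf S_{i+2}+\frac{3L}{8},\tag{1}$$

$$J_i=e^{-W\omega_i},\qquad K_i=\tfrac12J_iJ_{i+1},\tag{2}$$

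where the $\omega_i$ are independent exponential variables of mean one. This is their power law distribution with $\Omega_0=1$. Bond $i$ joins sites $i$ and $i+1$. At $W=0$ the ground state has zero energy and consists of singlets on the odd bonds. We call this pattern A, and its translate pattern B.

We take $L$ to be a multiple of four, so that the central bond is even. As in Ref. [9], the state $\psi$ is a lowest energy SU(2) singlet. We write $S$ for the von Neumann entropy of its left half, and an overline for the disorder average.

One constant of the clean chain enters the results. Let $e(n)$ be the ground state energy of Eq. (1) at $W=0$ for an odd number $n$ of sites. The limit

$$\Delta=\lim_{n\to\infty}e(n)\tag{3}$$

exists and is positive (Appendix A). It is the spinon gap, whose published DMRG value is $0.1170(2)$ [15]. We use that value only when quoting numbers.

*Entanglement of individual samples:* To first order, changing pattern A to B on the $j$th pair of bonds costs

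$$x_j=\tfrac34\,(J_{2j-1}-J_{2j}),\qquad j=1,\dots,L/2,\tag{4}$$

where $J_L$ is one extra independent coupling. We define two walks. Each starts at $\Delta$ and is reset to the nearest endpoint whenever it leaves $[-\Delta,\Delta]$. The left walk takes the steps $x_1,\dots,x_{L/4}$. The right walk takes the steps $x_{L/2},x_{L/2-1},\dots,x_{L/4+1}$. Let $u$ be the sum of their final positions, and let $w$ be the larger of their two minimum values.

Fix a constant $C_0$. We write $f\lesssim g$ if $f\le C[\log(1/W)]^Cg$, with $C$ depending only on $C_0$.

**Theorem.** *Let $W$ be sufficiently small and $W^2L\le C_0$. With probability at least $1-W^5$, we have $S\lesssim1$, and the following hold for every $0<\kappa\le\Delta$, with $\zeta=W^{1/4}\kappa^{-1/2}$.*

*(i) If $u\ge\kappa$ and $w\ge-\Delta+\kappa$, then $S\lesssim\zeta$.*

*(ii) If $u\le-\kappa$, then $2\log2-S\lesssim\zeta$.*

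*(iii) The bond energy $B_c=\langle\mathbf S_{L/2}\cdot\mathbf S_{L/2+1}\rangle$ satisfies $|B_c|\lesssim\zeta$ if $u\ge\kappa$, and $|B_c+\frac34|\lesssim\zeta$ if $u\le-\kappa$.*

The sign of $u$ selects the pattern at the center. In case (i) the center is in pattern A and at least one half contains no wall. In case (ii) a dimer crosses the cut and supplies $\log2$. The remaining spins on each side then have half-integer total spin, which supplies at least another $\log 2$.

The proof occupies Appendices A–D. We measure the dimer pattern at points $W^{-1/2}$ apart. This changes the energy very little and splits the chain into cells short enough for ordinary perturbation theory. The second order energies add up to a quantity of order one, but they cancel between the two patterns. A separate bound on the tail of the Schmidt spectrum turns the resulting control of $\psi$ into control of $S$.

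*Scaling function and crossover exponent:* We now take $W\to0$ and $L\to\infty$ such that

$$\tau=\frac{9W^2L}{64\Delta^2}\tag{5}$$

tends to a positive limit. Define

$$p(\tau)=\frac{1-m(\tau)^2}{2},\qquad m(\tau)=\frac4\pi\sum_{k=0}^\infty\frac{(-1)^k}{2k+1}\,e^{-(2k+1)^2\pi^2\tau/8}.\tag{6}$$

In Appendix E we deduce from the theorem that, for every threshold $0<S_0<2\log2$,

$$p(\tau)\le\liminf\Pr(S>S_0)\le\limsup\Pr(S>S_0)\le p(\tau)+8e^{-9/(2\tau)},\tag{7}$$

and that

$$\overline{B_c}\to-\tfrac34\,p(\tau).\tag{8}$$

The last term in Eq. (7) accounts for samples with at least two walls in each half. It is below $10^{-3}$ for $\tau\le1/2$, where $p$ reaches about $0.265$. At small $\tau$ it is exponentially smaller than $p\simeq2\,\mathrm{erfc}(1/\sqrt{2\tau})$. One sample in four is entangled at $\tau\approx0.474$, that is, at $L\approx0.046\,W^{-2}$.

For the mean EE we obtain

$$\liminf\overline S\ge\left[1-m(\tau)^2\right]\log2,\qquad \overline S\lesssim W^{1/4}+e^{-c/(W^2L)},\tag{9}$$

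with $c>0$. The second bound holds uniformly for $W^2L\le C_0$. Let $\xi$ be the smallest $L$ at which $\overline S$ reaches a fixed value in $(0,\log2)$. Equation (9) gives constants $c_1,c_2>0$ such that

$$\frac{c_1}{W^2\log\log(1/W)}\le\xi\le\frac{c_2}{W^2}.\tag{10}$$

Hence **$\nu=2$ exactly**. In particular, a scaling form $\overline S=f(WL^{1/\nu})$ with $\nu<2$ can hold only with $f\equiv0$. The double logarithm is absent if $\xi$ is instead defined by $\Pr(S>S_0)$ reaching a fixed value in $(0,1/2)$.

*Corrections at accessible sizes:* This paragraph is heuristic, and none of the results above depend on it. The variational spinon dispersion is approximately $\frac18+k^2$ near its minimum [16]. A wall spread over $\lambda$ sites therefore pays a kinetic energy of order $\lambda^{-2}$, while the potential varies by $W\sqrt\lambda$. Balancing the two gives $\lambda\sim W^{-2/5}$ and replaces $\Delta$ by $\Delta+\alpha W^{4/5}$, with $\alpha$ of order one. The local exponent becomes

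$$\nu_{\rm eff}=-\frac{d\log\xi}{d\log W}\approx2-\frac85\,\frac{\alpha W^{4/5}}{\Delta+\alpha W^{4/5}}.\tag{11}$$

This equals $1.16$ when the zero-point energy is about $\Delta$, which happens for $W$ of order $0.1$. Quantum wandering of the walls, suggested in Ref. [9], is thus a plausible source of the measured value. It acts as a correction to scaling.

*Discussion:* We have shown that the EE of the weakly disordered MG chain measures the Imry-Ma domain size. No shorter length controls its onset, and the domain wall picture holds sample by sample. The value $1.16(5)$ is therefore not the asymptotic exponent. Since $u$ and $w$ are simple functions of the couplings, the theorem can be compared with DMRG on individual samples.

We have not determined the value of $S$ in the entangled samples beyond the stated bounds. If a wall is a single spin-1/2 doublet, as numerical work indicates [15], we expect exactly $2\log2$ when there is one wall on each side. The growth of $\overline S$ for $\tau\gg1$ depends on the residual couplings between walls, whose signs may vary [6], and we make no claim about it. The spin-1 transition of Ref. [9] occurs at finite disorder and lies outside our method.

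## Appendix A: Properties of the clean chain

In this appendix, we fix notation and collect the facts needed about the clean chain. Let $\ell$ be an even integer nearest to $W^{-1/2}$, and set $\epsilon=1/\ell$. Then $W\simeq\epsilon^2$ and $L\lesssim\ell^4$. We write $\tilde O(g)$ for a quantity whose modulus is $\lesssim g$.

For an interval $I$, let $H_I$ be Eq. (1) restricted to $I$, with constant $3|I|/8$. Write $H_I=H_I^0+V_I$, where $H_I^0$ is its value at $W=0$. Let $P_i$ project sites $i,i+1,i+2$ onto spin $3/2$, and let $F_I$ be the sum of the $P_i$ supported in $I$. Then

$$H_I^0=\tfrac34F_I+\tfrac12(T_l+T_r),\tag{A1}$$

where $T_l$ and $T_r$ are the triplet projectors on the two end bonds. We drop the subscript $I$ for the whole chain.

We use the following published result [13,14]. *The kernel of $F_I$ is spanned by the two dimer patterns, with arbitrary states for unpaired end spins. All nonzero eigenvalues of $F_I$ are at least $\gamma>0$, independently of $I$.*

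A kernel vector is thus a sum $a+b$ of vectors in the two patterns. Each end projector annihilates one pattern and has expectation $3/4$ in the other. For even $|I|$, take $a$ proportional to the full dimer covering $d_I$, so that $\|T_l(a+b)\|^2=\frac34\|b\|^2$. For odd $|I|$, the sum $T_l+T_r$ has expectation $\frac34(\|a\|^2+\|b\|^2)$. The part of any vector outside the kernel has squared norm at most $\langle F_I\rangle/\gamma$. These facts give a constant $\gamma_1>0$ such that

$$H_I^0\ge\gamma_1\big(1-|d_I\rangle\langle d_I|\big)\quad(|I|\text{ even}),\qquad H_I^0\ge\gamma_1\quad(|I|\text{ odd}).\tag{A2}$$

Next, suppose that a state has a singlet on bond $c$. Couplings from that singlet to other spins have zero expectation, and no coupling jumps over it. Hence, for any $W$,

$$\langle H_I\rangle=\langle H_{I_-}\rangle+\tfrac34(1-J_c)+\langle H_{I_+}\rangle,\tag{A3}$$

where $I_\pm$ are the parts of $I$ on either side of the singlet. At $W=0$, appending a singlet costs nothing. So $e(n)$ is nonincreasing, and $\gamma_1\le\Delta\le e(1)=3/8$.

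Finally, choose an even $R\lesssim1$ with $\delta=2^{1-R/2}\le\ell^{-5}$. Let $\Pi_y$ project the *window* $[y,y+R-1]$ onto its dimer covering. It fixes one pattern and reduces the norm of a vector in the other pattern by at least the factor $\delta$. For any interval $\Lambda$ containing a window, every unit vector can therefore be written as

$$\phi=a+b+O(\eta),\qquad\eta^2=\langle\phi|F_\Lambda|\phi\rangle+\delta^2.\tag{A4}$$

Here $a$ and $b$ have patterns A and B on $\Lambda$ and are arbitrary outside it. They are nearly orthogonal, so their norms are at most 2.

## Appendix B: Cutting the chain by a measurement

In this appendix, we show that the pattern can be measured at little cost in energy. The argument is a many-body relative of the localization formula for Schrödinger operators [17].

We condition on $\omega_i\le10\log(1/W)$ for all $i\le L$, which fails with probability at most $LW^{10}$. The couplings $J_i$ remain independent and identically distributed, and every term of $V$ has norm $\lesssim W$.

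For an offset $\theta\in\{1,3,\dots,\ell-1\}$, place *cuts* at $y_k=\theta+k\ell$, for $1\le k\le N=\max(\lfloor L/\ell\rfloor-2,0)$. At cut $k$, set $\Pi^A=\Pi_{y_k}$ and $\Pi^B=\Pi_{y_k+R+3}$. These have disjoint windows, so

$$M^A=\Pi^A,\qquad M^B=(1-\Pi^A)\Pi^B,\qquad M^\times=(1-\Pi^A)(1-\Pi^B)\tag{B1}$$

are orthogonal projectors that sum to one. Let $M_s$ be their product over all cuts for a sequence of *labels* $s$. We write $\mathbb E$ for the average over outcomes, with weights $\|M_s\phi\|^2$, and $n_\times$ for the number of labels $\times$.

**Lemma 1.** *For every unit vector $\phi$ there is an offset for which*

$$\sum_s\langle M_s\phi|H|M_s\phi\rangle-\langle H\rangle_\phi\lesssim\epsilon\,(1+\langle F\rangle_\phi),\qquad\mathbb E\,n_\times\lesssim\epsilon\,(1+\langle F\rangle_\phi).\tag{B2}$$

*Proof.* No term of $H$ touches the windows of two cuts, so the changes in energy add. For cut $k$, apply Eq. (A4) with $\Lambda=[y_k-2,\,y_k+2R+4]$. It gives

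$$M^A\phi=a+O(\eta_k),\qquad M^B\phi=b+O(\eta_k),\qquad M^\times\phi=O(\eta_k).$$

Each $P_i$ touching the windows annihilates $a$ and $b$, so its expectation after the measurement is $O(\eta_k^2)$.

The expectation of a term $g$ of $V$ touching the windows changes by $-2\,\mathrm{Re}\langle a|g|b\rangle+O(\|g\|\eta_k)$. The term misses at least one of the two windows. Commuting that window's projector through $g$ gives $\langle a|g|b\rangle=O(\delta\|g\|)$.

The cut therefore costs $\lesssim\eta_k^2+W\eta_k\lesssim\eta_k^2+W^2$. Each $P_i$ lies in one of the intervals $\Lambda$ for only $\tilde O(1)$ of the $\ell/2$ offsets. Hence some offset has $\sum_k\eta_k^2\lesssim\epsilon\langle F\rangle+N\delta^2$. Since $NW^2\lesssim\epsilon$, both claims follow. ∎

Label A leaves a singlet on bond $y_k$, and label B leaves one on bond $y_k+R+3$. We call these singlets *marked*, and the intervals between them *cells*. The two chain ends count as cuts with the fixed label A. When no $\times$ occurs, the cells have lengths between $\ell/2$ and $3\ell$, except that a chain with $N=0$ is a single cell. A cell is odd exactly when its two labels differ. By Eq. (A3), the energy is a sum over cells and marked singlets.

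The lemma also holds with $V$ replaced by $2V$ or by $0$, and for odd chains. In the clean case $\ell$ is a free parameter. For large odd $n$, choose $3\ell\le n<3\ell+6$ and apply the lemma to the clean ground state on $n^2$ sites. Every outcome without $\times$ has an odd cell, and hence energy at least $e(n)$. All other outcomes have nonnegative energy. Thus $e(n)-e(n^2)\le C(\log n)^C/n$. Summing along $n,n^2,n^4,\dots$ gives

$$0\le e(n)-\Delta\le C'(\log n)^{C'}/n.\tag{B3}$$

## Appendix C: Reduction to classical domain walls

In this appendix, we show that the labels measured in $\psi$ nearly minimize a classical energy.

*Cell energies.* In any cell, $\|V_I\|\lesssim W\ell\lesssim\epsilon$. An odd cell therefore has energy at least $\Delta-\tilde O(\epsilon)$. By Eq. (A2), an even cell has a unique ground state $\chi_I$ and a gap of at least $\gamma_1/2$. This state is a singlet, and $\|\chi_I-d_I\|\lesssim\epsilon$ for a suitable phase. Its energy is $v_I-r_I$, where

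$$v_I=\tfrac34\sum_{\text{dimers }i\text{ of }d_I}(1-J_i),\qquad0\le r_I\le\frac{2}{\gamma_1}\|(V_I-v_I)d_I\|^2\lesssim W^2\ell.\tag{C1}$$

To obtain the bound on $r_I$, note that a unit vector with component $\chi$ orthogonal to $d_I$ satisfies

$$\langle H_I\rangle-v_I\ge\tfrac12\gamma_1\|\chi\|^2-2\|\chi\|\,\|(V_I-v_I)d_I\|.$$

The last estimate in Eq. (C1) holds because distant terms of $V_I$ are uncorrelated in $d_I$.

*Typical disorder.* Let $X(2j)=x_1+\dots+x_j$, interpolated linearly on $[0,L]$. Let $r_k^A$ and $r_k^B$ be the values of $r_I$ for the cell between cuts $k$ and $k+1$, with labels AA and BB, for $1\le k<N$. These two cells are translates of each other, so $r_k^B-r_k^A$ has mean zero. The differences with even $k$ are independent, as are those with odd $k$. Hoeffding's inequality and a union bound give

$$|X(t)-X(t')|\lesssim W|t-t'|^{1/2},\qquad\Big|\sum_{k=k_1}^{k_2}(r_k^B-r_k^A)\Big|\lesssim W^2\ell\sqrt N\lesssim\epsilon.\tag{C2}$$

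These hold for all $t,t',\theta,k_1,k_2$, and for both $V$ and $2V$, with probability at least $1-W^6$. From here to the end of Appendix D we fix such a sample.

*Classical energy.* A configuration is an even number $n_w$ of walls $0\le t_1\le\dots\le t_{n_w}\le L$, with pattern B on $[t_1,t_2]$, $[t_3,t_4]$, and so on. Its energy is

$$\Phi=n_w\Delta+\sum_j(-1)^jX(t_j).\tag{C3}$$

Let $\Phi_0\le0$ be the minimum. By Eq. (C2) and the Cauchy-Schwarz inequality, $\Phi\ge n_w\Delta-\tilde O(\sqrt{n_w})$. Therefore

$$|\Phi_0|\lesssim1,\qquad n_w\lesssim1+\Phi-\Phi_0.\tag{C4}$$

Moving a wall by $O(\ell)$ changes $\Phi$ by $\tilde O(\epsilon)$.

A label sequence defines a configuration: replace each $\times$ by A and put a wall at the midpoint of each odd cell. For this sequence, add the energies of the marked singlets, the ground state energies of the even cells, and $\Delta$ for each odd cell. On each stretch of B labels, the first order terms differ from those of pattern A by the increment of $X$, up to $\tilde O(\epsilon)$. The second order terms cancel to the same accuracy by Eq. (C2). The total is thus

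$$E_A+\Phi(s)+\tilde O(\epsilon\,n_w),\tag{C5}$$

where $E_A$ is its value when all labels are A. By Eq. (C1), $E_A=v+\tilde O(1)$, where $v=\langle d|H|d\rangle$ for the dimer covering $d$ of the whole chain.

*Lower bound.* For an outcome without $\times$, Eq. (C5) bounds the energy from below. Each excited even cell adds at least $\gamma_1/2$. Let $n_e$ be the expected number of excited even cells in the outcome, counting only cells with no $\times$ at either end.

A run of $j$ labels $\times$ merges $j+1$ cells into one interval, whose energy is at least $-\tilde O(j\epsilon)$. The corresponding terms in Eq. (C5) sum to at most $2\Delta+\tilde O(j\epsilon)$. Each $\times$ therefore lowers the bound by at most a constant. Using Lemma 1 and Eq. (C4), we find for every unit vector $\phi$ that

$$\langle H\rangle_\phi\ge E_A+\Phi_0+\tfrac12\,\mathbb E\left[\Phi(s)-\Phi_0+\gamma_1n_e\right]-\tilde O(\epsilon)\,(1+\langle F\rangle_\phi).\tag{C6}$$

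Here $E_A$ refers to the offset chosen for $\phi$.

The same argument applies to $H^0+2V$, with $X$ replaced by $2X$. It gives the operator inequality $H^0+2V\ge2v-\tilde O(1)-\tilde O(\epsilon)F$. Averaging this with $H^0\ge\frac34F$ yields

$$H\ge v+\tfrac14F-\tilde O(1).\tag{C7}$$

The energy $E_0$ of $\psi$ is at most $v$, because $d$ is a singlet. Hence $\langle F\rangle_\psi\lesssim1$.

*Upper bound.* Take the offset chosen for $\psi$. Label each cut by the pattern that a minimizer of $\Phi$ has there. This sequence has $n_w\lesssim1$ and $\Phi(s)\le\Phi_0+\tilde O(\epsilon)$.

Put a singlet on each marked bond and $\chi_I$ in each even cell. In each odd cell, put one fixed ground multiplet of the clean chain on $n_0$ sites, padded with dimers, where $n_0$ is the largest odd integer not exceeding $\ell/2$. These multiplets all have the same spin and are even in number, so we can pair them into singlets. By Eq. (B3), each odd cell has energy $\Delta+\tilde O(\epsilon)$.

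This trial singlet shows that $E_0\le E_A+\Phi_0+\tilde O(\epsilon)$. Comparing with Eq. (C6), and using Lemma 1 for $n_\times$, we obtain in the state $\psi$

$$\mathbb E\left[\Phi(s)-\Phi_0+n_e+n_\times\right]\lesssim\epsilon.\tag{C8}$$

## Appendix D: From domain walls to entanglement entropy

In this appendix, we complete the proof of the theorem. Let $F_h=F_{[1,L/2]}$.

**Lemma 2.** *Every density matrix $\sigma$ on the left half satisfies $S(\sigma)\lesssim1+\mathrm{Tr}\,\sigma F_h$.*

*Proof.* Sweep from left to right, starting at $y=1$, and measure $\Pi_y$. If the result is 1, move to $y+R$. If it is 0, record a *failure*, complete the measurement to an orthonormal basis on $[y,y+R]$, and move to $y+R+1$. When at most $R$ sites remain, measure them in any basis.

This is a measurement in an orthonormal basis of the left half, so its Shannon entropy is at least $S(\sigma)$. There are at most $2^R(2^{R+1}L)^j$ outcomes with $j$ failures. Hence $S(\sigma)\lesssim1+\mathbb E\,j$.

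A failure at $y>1$ follows either a success at $y-R$ or a failure at $y-R-1$. Earlier steps act on other sites, so its probability is at most

$$\mathrm{Tr}\,\sigma\left[\Pi_{y-R}(1-\Pi_y)+(1-\Pi_{y-R-1})(1-\Pi_y)\right],$$

omitting any window that does not fit in the chain. Each of these two projectors annihilates both patterns up to $O(\delta)$. By Eq. (A4), its expectation is $O(\mathrm{Tr}\,\sigma F_\Lambda+\delta^2)$, where $\Lambda$ is the interval spanned by its windows. Summing over $y$ gives $\mathbb E\,j\lesssim1+\mathrm{Tr}\,\sigma F_h$. ∎

Since $\langle F\rangle_\psi\lesssim1$, this proves $S\lesssim1$.

**Lemma 3.** *$\|F_h\psi\|\lesssim1$.*

*Proof.* The vector $\psi$ is an eigenvector of $H$, and $E_0\le v$. Equation (C7) therefore gives

$$\tfrac14\langle F_h^3\rangle-\tilde O(1)\langle F_h^2\rangle\le\langle F_h(H-E_0)F_h\rangle=\tfrac12\big\langle[F_h,[H,F_h]]\big\rangle.$$

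Only $O(1)$ terms of $H^0-\frac34F_h$ fail to commute with $F_h$, so $H^0$ contributes $O(1)$ to the right side.

The contribution of $V$ is a sum of terms $[P_i,[g,P_j]]$, with $O(1)$ nonzero terms for each $i$. When such a term is expanded, every product has $P_i$ at one end. The total is thus $\lesssim W\sum_i\|P_i\psi\|\le W\sqrt{L\langle F\rangle}\lesssim1$.

Hence $\langle F_h^3\rangle\lesssim1+\langle F_h^2\rangle$. The claim follows from $\langle F_h^2\rangle\le\langle F_h^3\rangle^{2/3}$. ∎

*Meaning of the walks.* Let $\Phi_A(t)$ and $\Phi_B(t)$ be the least classical energies of $[0,t]$ with pattern A or B at $t$. Their difference $\Phi_B-\Phi_A$ starts at $\Delta$. A step $x$ changes the pair to

$$\Phi_A'=\min(\Phi_A,\ \Phi_B+x+\Delta),\qquad\Phi_B'=\min(\Phi_B+x,\ \Phi_A+\Delta).$$

So the difference is the left walk, and the same holds for the right half. Consequently $u$ is the least $\Phi$ with B at the center minus the least $\Phi$ with A at the center.

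Until it reaches $-\Delta$, the left walk equals $\Delta-[\max_{t'\le t}X(t')-X(t)]$, and the right walk behaves analogously. Thus $w\ge-\Delta+\kappa$ means that in one half $X$ never falls by more than $2\Delta-\kappa$. Deleting a B interval contained in that half lowers $\Phi$ by at least $\kappa$.

*Structure of the state.* We may assume that $\kappa$ is at least twice the $\tilde O(\epsilon)$ errors below. Otherwise $1\lesssim\zeta$, and the theorem follows from $S\lesssim1$.

Call a cut *central* if it lies within $4\ell$ of $L/2$. Suppose that $|u|\ge\kappa$ and that some central cut carries the pattern disfavored by the sign of $u$. Moving $O(1)$ walls by $O(\ell)$ brings that pattern to the center, so $\Phi(s)-\Phi_0\ge\kappa/2$. In case (i), the same inequality holds if any cut in the half selected by $w$ has label B. Indeed, either a central label is B, or that half contains a whole B interval.

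Let $\mathcal K$ be the set of central cuts, together with all cuts of the selected half in case (i). Let $M$ project every cut in $\mathcal K$ onto the favored label. Equation (C8) and Markov's inequality give $\|(1-M)\psi\|^2\lesssim\epsilon/\kappa$.

Let $Q$ project the cells between these cuts onto their ground states. It commutes with the measurements at all other cuts, so $\|(1-Q)M\psi\|^2\le\mathbb E\,n_e\lesssim\epsilon$. Therefore $\|\psi-QM\psi\|\lesssim\zeta$.

In $QM\psi$, replace $\chi_I$ by $d_I$ in the $O(1)$ cells between central cuts, and normalize. This gives a singlet $\psi'$ with

$$\|\psi-\psi'\|\lesssim\zeta,\tag{D1}$$

which has the favored dimer pattern exactly around the center. Statement (iii) follows.

*Case (ii).* Here $\psi'$ is a singlet on the central bond times a singlet of the other $L-2$ spins. Each half contains an odd number of these other spins. Their reduced density matrix is SU(2) invariant and has half-integer spin, so each of its eigenvalues has even multiplicity. The largest Schmidt coefficient of $\psi'$ is therefore at most $1/2$.

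By Eq. (D1), the largest Schmidt coefficient of $\psi$ is at most $1/2+\tilde O(\zeta)$. Since $S$ is at least minus twice the logarithm of that coefficient, (ii) follows.

*Case (i).* Now $\psi'$ is a product state across the center. The reduced density matrix $\rho$ of the left half of $\psi$ thus has a largest eigenvalue $1-q$, with $q\lesssim\zeta^2$. Let $Q_0$ project on a corresponding eigenvector, and write $\rho=(1-q)Q_0+q\sigma$. By Lemma 3,

$$q\,\mathrm{Tr}\,\sigma F_h=\langle\psi|(1-Q_0)F_h|\psi\rangle\le\sqrt q\,\|F_h\psi\|\lesssim\sqrt q.$$

Lemma 2 then gives

$$S=-q\log q-(1-q)\log(1-q)+q\,S(\sigma)\lesssim\sqrt q\lesssim\zeta.$$

This completes the proof of the theorem. ∎

## Appendix E: Brownian limit of the two walks

In this appendix, we derive Eqs. (7)–(9). We return to the unconditioned disorder.

The steps $x_j$ are independent and symmetric, with variance $\frac98W^2[1+O(W)]$. They satisfy $|x_j|\le\frac34W|\omega_{2j-1}-\omega_{2j}|$. By Donsker's theorem, $X/2\Delta$ converges to a standard Brownian motion run for time $\tau$. Reflection in an interval is a continuous map of paths in the uniform norm [18]. The two walks therefore converge to $\Delta(1-2U_1)$ and $\Delta(1-2U_2)$. Here $U_1$ and $U_2$ are independent Brownian motions reflected in $[0,1]$, started at 0 and run for time $\tau/2$.

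At the final time, $U_i$ is distributed as the distance from $Z_i$ to the even integers, where the $Z_i$ are independent centered Gaussians of variance $\tau/2$. The condition $u<0$ reads $U_1+U_2>1$, or equivalently

$$\cos\pi Z_1+\cos\pi Z_2=2\cos\frac{\pi(Z_1+Z_2)}2\,\cos\frac{\pi(Z_1-Z_2)}2<0.\tag{E1}$$

The variables $Z_1\pm Z_2$ are independent and have variance $\tau$. The Fourier series of the square wave shows that the sign of each of the last two cosines has mean $m(\tau)$. Hence $\Pr(u<0)=(1-m^2)/2=p(\tau)$ in the limit, and $\Pr(u=0)=0$.

It remains to bound the event that $u>0$ and both walks reach $-\Delta$. Let $t_-\le L/2\le t_+$ be the positions of their last visits to $-\Delta$. Then $X$ falls by at least $2\Delta$ somewhere to the left of $t_-$, and again to the right of $t_+$. After these visits the reflection only lowers the walks, so

$$0<u\le-2\Delta+X(t_+)-X(t_-).$$

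Thus the limiting Brownian motion falls, rises and falls by at least 1, in that order, within time $\tau$. The successive times needed for these moves are independent, and each has Laplace transform $1/\cosh\sqrt{2z}$. Choosing $z=9/(2\tau^2)$, the probability is at most

$$\frac{e^{z\tau}}{\cosh^3\sqrt{2z}}\le8e^{-9/(2\tau)}.\tag{E2}$$

Now apply the theorem at fixed $\kappa$, let $W\to0$, and then let $\kappa\to0$. This proves Eqs. (7) and (8), and the first bound in Eq. (9).

For the second bound, $\overline{e^{zx_j}}\le[1-(3zW/4)^2]^{-1}$ whenever $|z|<4/(3W)$. Doob's maximal inequality gives

$$\Pr\left(\max_t|X(t)|>\Delta/4\right)\le2e^{-c/(W^2L)}+2e^{-c/W}.\tag{E3}$$

Outside this event both walks stay at or above $\Delta/2$, so statement (i) applies with $\kappa=\Delta$. On this event we use $S\lesssim1$. The samples excluded from the theorem contribute at most $W^5L\log2$ to $\overline S$. Adding the three contributions proves the second bound in Eq. (9).

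The same argument bounds $\Pr(S>S_0)$ by $2e^{-c/(W^2L)}+o(1)$, uniformly for $W^2L\le C_0$. Together with Eq. (7), this proves the statement following Eq. (10).
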